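\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ra}{\Rightarrow}
\newcommand{\CK}{\mathscr K}
\newcommand{\CM}{\mathscr M}
\newcommand{\CV}{\mathscr V}
\newcommand{\CX}{\mathscr X}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\VCat}{\CV\text{-}\mathrm{Cat}}
\newcommand{\VMod}{\CV\text{-}\mathrm{Mod}}
\newcommand{\bT}{\bar T}
\newcommand{\col}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

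\begin{document}

\title{Extending homodular pseudofunctors to modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\emph{Key words and phrases:} bicategory; module; equipment; collage; cofibration; exact square; oplax functor}

\section*{Introduction}

Street \cite{Homod} calls a pseudofunctor $T:\CK\to\CX$ \emph{homodular} when it provides cofibrations with right adjoints (H1) and satisfies a Beck--Chevalley condition on certain bipushouts (H2). His main result, Theorem 4.7, concerns a module equipment $\CQ:\CK\to\CM$, such as the passage from enriched functors to enriched modules. It asserts that $\CQ$ is homodular, and that every homodular $T$ extends along $\CQ$ to a pseudofunctor, uniquely up to equivalence. Our purpose is to give a short and complete proof of this universal property, in its correct form.

A correction is needed because \emph{the theorem as printed is false}, already for $\Cat\to\Mod$. The calculation of $\bT m\circ\bT n$ in its proof cancels a factor $(T\ell)^*\circ T\ell$, where $\ell$ is fully faithful, and H1 and H2 do not permit this. The missing condition, which we call H3, is that $T$ preserve full faithfulness. It goes back to Worrell \cite{Wor}, and it occurs in Section 5 of \cite{Homod} as the hypothesis of a different theorem.

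We prove, for an arbitrary module equipment, that $\CQ$ is homodular and that every homodular $T$ has a normal oplax extension $\bT$. This is a pseudofunctor precisely when H3 holds. In that case it is the only pseudofunctor extension up to equivalence; otherwise there is none. So we obtain Street's conclusion for every $T$ for which it is true.

The method is to let $T$ act on all lax cocones at once, and not only on collages. The constraint $\bT(mn)\Ra\bT m\,\bT n$ is then \emph{defined} by asking that this action respect pasting of cocones. Pasting is strictly associative and unital, so each coherence axiom takes one line. Coherence is not verified in \cite{Homod}. We also do without the results on coslices and on lifting adjoints used there, and without its appeal to the proof of \cite[Proposition 6.8]{CJSV}. The only construction we need is the collage of one morphism.

The formula for $\bT$, and the comparison $\ell$ from a collage to a bipushout of two collages, are taken from \cite{Homod}. For categories enriched in a quantale, where no coherence question arises, both appear earlier in B\'{\i}lkov\'a, Kurz, Petri\c{s}an and Velebil \cite{BKPV}, building on \cite{Fib80,CJSV,Wor}. Obtaining oplax constraints from the universal property of collages has a precedent in Niefield's functor into cospans \cite[Example 5.1]{Nie}. Proposition~\ref{Qhomod} is a dual form of the familiar exactness of pullbacks along fibrations; see \cite{Fib74} and \cite[Section 4.3]{Web}.

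Section 1 fixes notation for cocones, and Section 2 establishes what we need about collages. In Section 3 we show that module equipment is homodular, and then give the counterexamples; the proof of the theorem does not depend on them. Section 4 contains the theorem.

\section{Adjoints, cocones and cofibrations}

In a 2-category we write horizontal composition by juxtaposition and vertical composition with a dot. A \emph{map} is a morphism $v$ with a right adjoint $v^*$. It is a \emph{fully faithful map} when the unit is invertible. Recall that $\eta:1\Ra rv$ is the unit of an adjunction $v\dashv r$ if and only if, for all $x$ and $u$, the function
\begin{equation}\label{adj}
\{\,xr\Ra u\,\}\longrightarrow\{\,x\Ra uv\,\},\qquad \rho\mapsto \rho v\cdot x\eta ,
\end{equation}
is bijective. (The counit is found by taking $x=v$ and $u=1$.)

A \emph{cocone} on $m:B\to A$ with vertex $E$ consists of two \emph{legs} $a:A\to E$ and $b:B\to E$ and a 2-morphism $\alpha:am\Ra b$. A \emph{morphism of cocones} $(\sigma,\tau):\alpha\to\alpha'$ consists of $\sigma:a\Ra a'$ and $\tau:b\Ra b'$ with $\tau\cdot\alpha=\alpha'\cdot\sigma m$. We use four constructions:
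\begin{itemize}
\item the whiskered cocone $u\alpha$ on $m$, for $u:E\to E'$;
\item the cocone $\alpha[\theta]=\alpha\cdot a\theta$ on $m'$, for $\theta:m'\Ra m$;
\item the pasted cocone $\alpha*\beta=\beta\cdot\alpha n$ on $mn$, for a cocone $\beta:bn\Ra c$ on $n$;
\item the cocone $e(a,m)$ on $m$, with legs $a$ and $am$ and identity 2-morphism.
\end{itemize}
Pasting is associative, with the $e(a,1)$ as identities. Whiskering commutes with the other constructions, and
\begin{equation}\label{rules}
\alpha[\theta][\theta']=\alpha[\theta\cdot\theta'],\qquad
\alpha[\theta]*\beta[\nu]=(\alpha*\beta)[\theta\nu].
\end{equation}

Call $\alpha:am\Ra b$ \emph{exact} when $a$ is a map and the transpose $m\Ra a^*b$ is invertible. For a map $a$, this is equivalent to:
\begin{equation}\label{exact}
\text{every 2-morphism $ay\Ra b$ is $\alpha[\theta]$ for a unique $\theta:y\Ra m$.}
\end{equation}
Exactness is preserved by isomorphisms of cocones, by pseudofunctors, and by whiskering with a fully faithful map. If $\alpha$ is exact, then $\alpha[\theta]$ is exact if and only if $\theta$ is invertible. Each of these facts can be read off from the transposes.

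We use the representable form of the definition of cofibration. A morphism $i:A\to X$ of $\CK$ is a \emph{cofibration} when each restriction functor $\CK(X,E)\to\CK(A,E)$ is a fibration and whiskering with any $E\to E'$ preserves cartesian morphisms. Fibrations are understood up to isomorphism: each $\lambda:a\Ra bi$ factors as $\chi i\cdot\psi$ with $\chi$ cartesian and $\psi$ invertible. \emph{Coopfibrations} are defined in the same way using opfibrations. Both classes are stable under bipushout, since fibrations and opfibrations of categories are stable under bipullback, with lifts formed componentwise.

\section{Equipment and collages}

A \emph{collage} of $m$ in $\CM$ is a cocone $\gamma_m:i_m m\Ra j_m$, with vertex $\col m$, such that $u\mapsto u\gamma_m$ is an equivalence from $\CM(\col m,E)$ to the category of cocones on $m$ with vertex $E$, for every $E$. It is the simplest of the finite collages, or lax colimits. These all exist when $\CM$ is a \emph{finitary cosmos}, meaning that it has finite coproducts, Kleisli objects, and finite local colimits preserved by composition \cite[p.~266]{CJSV}.

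\begin{definition}[{\cite[Definition 4.3]{Homod}}]\label{equip}
A pseudofunctor $\CQ:\CK\to\CM$ into a finitary cosmos is a \emph{module equipment} when it takes cofibrations to maps, is essentially surjective on objects, is locally fully faithful, and satisfies the following condition. Finite collages can be chosen with vertices $\CQ C$ in such a way that a morphism $\CQ C\to\CQ E$ is isomorphic to one of the form $\CQ u$ exactly when its composites with the injections are.
\end{definition}

The last condition derives from Wood \cite{Wood}; we have spelt it out in the form in which \cite{Homod} applies it. The standard example is $(-)_*:\VCat\to\VMod$, with $f_*(a,b)=A(a,fb)$. Here $f_*$ is a fully faithful map exactly when $f$ is a fully faithful $\CV$-functor.

Our assertions are invariant under biequivalence. So in proofs we take $\CM$ to be a 2-category and $\CQ$ to be the inclusion of a locally full sub-2-category which contains all the objects and whose morphisms are closed under isomorphism. Borrowing a word from \cite{LS}, we call the morphisms of $\CK$ \emph{tight}. A cocone is \emph{tight} when its legs are. All we shall use of Definition~\ref{equip} is this:
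\begin{itemize}
\item[E1.] cofibrations of $\CK$ are maps in $\CM$;
\item[E2.] each $m$ has a collage $\gamma_m$ such that $u:\col m\to E$ is tight if and only if $u\gamma_m$ is tight.
\end{itemize}
In particular $\gamma_m$ is tight.

\begin{lemma}\label{collage}
Let $m:B\to A$ be a morphism of $\CM$.
\begin{itemize}
\item[(a)] In $\CK$, the leg $i_m$ is a cofibration and the leg $j_m$ is a coopfibration.
\item[(b)] Choose $r:\col m\to A$ and an isomorphism $(\eta,\tau):e(1,m)\to r\gamma_m$. Then $\eta$ is the unit of an adjunction $i_m\dashv r$, and $\gamma_m$ is exact.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By E2, the two restriction functors amount to taking the legs of a tight cocone $\alpha:am\Ra b$. A cartesian lift of $\sigma:a'\Ra a$ is $(\sigma,1):\alpha\cdot\sigma m\to\alpha$. An opcartesian lift of $\pi:b\Ra b'$ is $(1,\pi):\alpha\to\pi\cdot\alpha$. Whiskering preserves both.

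(b) The 2-morphisms $xr\Ra u$ correspond to the morphisms of cocones $e(x,m)\to u\gamma_m$. The first component of such a morphism is an arbitrary $x\Ra ui_m$, and it determines the second. So \eqref{adj} is bijective. The transpose of $\gamma_m$ is $r\gamma_m\cdot\eta m=\tau$, which is invertible.
\end{proof}

A \emph{chain} on a composable string $m_1,\dots,m_s$ is a list of cocones $\alpha_t:a_{t-1}m_t\Ra a_t$ $(1\le t\le s)$ with a common vertex. A morphism of chains is a list of 2-morphisms $a_t\Ra a'_t$ $(0\le t\le s)$ giving a morphism of each of the cocones. A chain with vertex $D$ is \emph{universal} when whiskering it is an equivalence from $\CM(D,E)$ to the category of chains with vertex $E$, for every $E$, under which tight morphisms correspond to tight chains.

Every nonempty string has a universal chain. For length one it is the collage. Suppose $(\alpha_1,\dots,\alpha_s)$ is universal, with last leg $b:B\to D$, and let $n$ have codomain $B$. A morphism $u:D\to E$ together with a cocone on $n$ with first leg $ub$ is the same thing as a cocone on $bn$. So, putting $k=i_{bn}:D\to\col{bn}$ and writing $\beta$ for $\gamma_{bn}:kbn\Ra j_{bn}$ regarded as a cocone on $n$, we find that
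\begin{equation}\label{chain}
(k\alpha_1,\dots,k\alpha_s,\beta)
\end{equation}
is universal on $m_1,\dots,m_s,n$. We always use the universal chains built in this way. Their last legs are coopfibrations by Lemma~\ref{collage}(a).

\begin{lemma}\label{pushout}
In the situation of \eqref{chain}, choose a tight $h:\col n\to\col{bn}$ and an isomorphism $(\phi,\psi):\beta\to h\gamma_n$. Then $\phi:kb\cong hi_n$ is a bipushout of $i_n$ and $b$ in $\CK$.
\end{lemma}
\begin{proof}
Consider the category of triples consisting of tight morphisms $u:D\to E$ and $v:\col n\to E$ and an isomorphism $ub\cong vi_n$. By E2 for $n$, it is equivalent to the category of tight cocones $ubn\Ra c$ on $bn$. By E2 for $bn$, that is equivalent to $\CK(\col{bn},E)$. Under these equivalences $w:\col{bn}\to E$ corresponds to $(wk,wh,w\phi)$.
\end{proof}

\begin{lemma}\label{ell}
Let $(\alpha,\beta)$ be the universal chain on $m,n$, with vertex $D$. Choose a tight $\ell:\col{mn}\to D$ with $\ell\gamma_{mn}\cong\alpha*\beta$. Then $\ell$ is a fully faithful map in $\CM$.
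\end{lemma}
\begin{proof}
Write $\gamma:imn\Ra j$ for $\gamma_{mn}$, and $\gamma'$ for the same 2-morphism regarded as a cocone on $n$. Choose $r:D\to\col{mn}$ with $(e(i,m),\gamma')\cong(r\alpha,r\beta)$. Pasting gives $\gamma\cong r(\alpha*\beta)\cong r\ell\gamma$, and hence an invertible $\eta:1\Ra r\ell$.

The 2-morphisms $xr\Ra u$ correspond to the morphisms of chains
\[
(\sigma_0,\sigma_1,\sigma_2):(e(xi,m),x\gamma')\to(u\alpha,u\beta).
\]
The first of the two conditions on such a morphism says $\sigma_1=u\alpha\cdot\sigma_0m$. The second then says that $(\sigma_0,\sigma_2)$ is a morphism $x\gamma\to u(\alpha*\beta)$, which amounts to a 2-morphism $x\Ra u\ell$. So \eqref{adj} is bijective, and $\ell\dashv r$ with unit $\eta$.
\end{proof}

\section{Homodular pseudofunctors}

\begin{equation}\label{square}
\begin{aligned}
\xymatrix{
A \ar[d]_{j} \ar[rr]^{i} && X \ar[d]^{h} \\
Y \ar[rr]_{k} && P
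}
\end{aligned}
\qquad\qquad \phi:kj\Ra hi
\end{equation}

\begin{definition}[{\cite[Definition 3.1]{Homod}}]
The conditions for $T:\CK\to\CX$ to be \emph{homodular} are:
\begin{itemize}
\item[H1.] $T$ takes cofibrations to maps;
\item[H2.] whenever \eqref{square} is a bipushout of a cofibration $i$ and a coopfibration $j$, the mate $Tj\,(Ti)^*\Ra(Tk)^*\,Th$ of $T\phi$ is invertible.
\end{itemize}
\end{definition}

Note that $k$ in H2 is again a cofibration, so $(Tk)^*$ exists.

\begin{proposition}\label{Qhomod}
Every module equipment is homodular.
\end{proposition}
\begin{proof}
Condition H1 is E1. For H2, put $m=ji^*$. Taking mates identifies cocones $am\Ra b$ with 2-morphisms $aj\Ra bi$, compatibly with whiskering and with morphisms of cocones. Let $\zeta:km\Ra h$ correspond to $\phi$, and let $\lambda:i_mj\Ra j_mi$ correspond to $\gamma_m$. We must show that $\zeta$ is exact.

Since $i$ is a cofibration, $\lambda$ is the composite of an isomorphism $i_mj\cong gi$ with the restriction of some $g\Ra j_m$ in $\CK$. The isomorphism induces a tight $w:P\to\col m$ with $wk\cong i_m$ and $wh\cong g$. So we obtain a morphism of cocones
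\[
(\sigma,\chi):w\zeta\to\gamma_m\qquad\text{with $\sigma$ invertible.}
\]
By E2 there are also a tight $u:\col m\to P$ and an isomorphism $(\sigma',\tau'):u\gamma_m\to\zeta$. By the universal property of $P$, the composite $uw\zeta\to u\gamma_m\to\zeta$ is $(\rho k,\rho h)$ for some $\rho:uw\Ra1$.

For $\kappa:ky\Ra h$, put $\Phi(\kappa)=\chi\cdot w\kappa\cdot\sigma^{-1}y:i_my\Ra j_m$. Then
\[
\tau'\cdot u\Phi(\kappa)=\rho h\cdot uw\kappa\cdot u\sigma^{-1}y
=\kappa\cdot\rho ky\cdot u\sigma^{-1}y=\kappa\cdot\sigma'y,
\]
so $\Phi$ is injective. Also $\Phi(\zeta[\theta])=\gamma_m[\theta]$ for all $\theta:y\Ra m$. Since $\theta\mapsto\gamma_m[\theta]$ is bijective by Lemma~\ref{collage}(b), so is $\theta\mapsto\zeta[\theta]$. This is \eqref{exact} for $\zeta$.
\end{proof}

Pseudofunctors preserve fully faithful maps. So any $T$ which is equivalent to $F\CQ$, for a pseudofunctor $F$, satisfies one more condition:
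\begin{itemize}
\item[H3.] if $\CQ f$ is a fully faithful map, then so is $Tf$.
\end{itemize}
In each of the following examples a homodular pseudofunctor violates H3, and so contradicts \cite[Theorem 4.7]{Homod}. In the first two, $\CQ$ is $(-)_*:\Cat\to\Mod$.

\begin{example}\label{first}
Define a 2-functor $T:\Cat\to\Cat$ by sending the empty category to the arrow category $\mathbf 2$ and every other category to $\mathbf 1$. A functor from the empty category to a nonempty one goes to $\mathbf 2\to\mathbf 1$. All other functors, and all natural transformations, go to identities. Since $\mathbf 2\to\mathbf 1$ has a right adjoint, H1 holds.

For H2, if $Y$ is nonempty then the mate is a transformation between functors into $\mathbf 1$, and so is invertible. If $Y$ is empty then so is $A$; hence $j$ and $h$ are equivalences, and again the mate is invertible. Thus $T$ is homodular. But it takes the fully faithful functor $\emptyset\to\mathbf 1$ to $\mathbf 2\to\mathbf 1$, which is not fully faithful.
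\end{example}

It would not be enough to ask for invertible units in H1.

\begin{example}\label{second}
Let $LA$ be obtained from the category $A$ by inverting its split monomorphisms. Thus $\Cat(LA,E)$ is the full subcategory of $\Cat(A,E)$ on the functors which invert them, and $L$ is a 2-functor. Up to equivalence, the cofibrations of $\Cat$ are the inclusions of sieves and the coopfibrations are the inclusions of opsieves \cite[Section 6]{Fib80}. A split monomorphism has an arrow going back, so it lies wholly inside or wholly outside any sieve or opsieve.

For a sieve $i:A\to X$, the domain of the cartesian lift of $a\Ra bi$ agrees with $a$ on $A$ and with $b$ outside $A$. It therefore inverts split monomorphisms if $a$ and $b$ do. So $L$ preserves cofibrations and, likewise, coopfibrations. In a bipushout as in H2, the essential images of $k$ and $h$ are a sieve and an opsieve which together contain every object. So a functor out of $P$ inverts split monomorphisms if its composites with $k$ and $h$ do, and $L$ preserves the bipushout.

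By Proposition~\ref{Qhomod}, $T=\CQ L$ is homodular. Moreover it takes cofibrations and coopfibrations to fully faithful maps. Now let $R$ be generated by $s:x\to y$ and $r:y\to x$ with $rs=1$, and let $I=\{1,sr\}$ be the full subcategory on $y$. Then $LI=I$ while $LR\simeq\mathbf 1$. So H3 fails for $I\to R$.
\end{example}

Unlike H1 and H2, condition H3 mentions $\CQ$. This cannot be avoided.

\begin{example}\label{third}
Let $\CV$ be the cartesian closed category of preordered sets, and let $U:\VCat\to\Cat$ forget the preorders on homs. Then $U$ is surjective on objects and locally fully faithful. The composite $\CQ=(-)_*\,U:\VCat\to\Mod$ is a module equipment. Indeed, give the homs of an ordinary collage the least preorders which are compatible with composition and make the injections $\CV$-functors; a functor out of it is then a $\CV$-functor exactly when its composites with the injections are.

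The usual equipment $T=(-)_*:\VCat\to\VMod$ is homodular by Proposition~\ref{Qhomod}. Let $f$ be the $\CV$-functor which imposes $s\le t$ on a discretely ordered parallel pair $s,t$. Then $\CQ f$ is an identity, while $Tf$ is not a fully faithful map. So one module equipment for $\VCat$ fails to factor through another. Consequently no definition of ``homodular'' in terms of $\CK$ and $T$ alone can make every module equipment universal.
\end{example}

\section{The universal property of module equipment}

An \emph{extension} of a pseudofunctor $T:\CK\to\CX$ is an oplax functor $F:\CM\to\CX$ such that $F\CQ$ is a pseudofunctor equivalent to $T$. An oplax functor is \emph{normal} when its identity constraints are invertible.

\begin{theorem}\label{main}
A module equipment $\CQ:\CK\to\CM$ is universal among the homodular pseudofunctors out of $\CK$ which satisfy {\rm H3}. More precisely, $\CQ$ is such a pseudofunctor and, for any pseudofunctor $T:\CK\to\CX$:
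\begin{itemize}
\item[(a)] if $T$ is homodular, it has a normal oplax extension $\bT$ with $\bT m=(Ti_m)^*\,Tj_m$;
\item[(b)] if $T$ also satisfies {\rm H3}, then $\bT$ is a pseudofunctor;
\item[(c)] if a pseudofunctor $F$ extends $T$, then $T$ is homodular and satisfies {\rm H3}, and $F\simeq\bT$ compatibly with the equivalences to $T$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\CQ$ itself, H3 is trivial and the rest is Proposition~\ref{Qhomod}. Pseudofunctors preserve adjunctions and mates, so H1, H2 and H3 pass to every $T\simeq F\CQ$. This is the first part of (c).

From now on let $T$ be homodular. We may take $\CX$ to be a 2-category and $T$ a 2-functor. For the latter, recall that a category-valued pseudofunctor on a 2-category is equivalent to a 2-functor \cite{Pow}; apply this to $\CX(-,T-)$, and replace $\CX$ by the 2-category of birepresentable pseudofunctors on $\CX^{\mathrm{op}}$.

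\step{Step 1: $T$ acts on tight cocones.}
Put $\bT A=TA$ and $\bT m=(Ti_m)^*\,Tj_m$. The counit gives an exact cocone $\xi_m:Ti_m\,\bT m\Ra Tj_m$. For a tight cocone $\alpha:am\Ra b$, choose a tight $u$ and an isomorphism $(\sigma,\tau):u\gamma_m\to\alpha$. Define
\[
\hat\alpha:Ta\,\bT m\Ra Tb
\]
by requiring $(T\sigma,T\tau)$ to be an isomorphism $Tu\,\xi_m\to\hat\alpha$.

A morphism $\alpha\to\alpha'$ of tight cocones comes from some $\rho:u\Ra u'$, and $T\rho$ induces a morphism $Tu\,\xi_m\to Tu'\,\xi_m$. So applying $T$ to the components of a morphism $\alpha\to\alpha'$ gives a morphism $\hat\alpha\to\hat\alpha'$. The case of an identity morphism shows that $\hat\alpha$ does not depend on the choices. It follows that $\hat\gamma_m=\xi_m$, and that $\widehat{v\alpha}=Tv\,\hat\alpha$ for tight $v$.

\step{Step 2: for a universal chain, $\hat\alpha_1*\dots*\hat\alpha_s$ is exact.}
For length one this cocone is $\xi_m$. Suppose $\zeta=\hat\alpha_1*\dots*\hat\alpha_s:Ta\,x\Ra Tb$ is exact. For the longer chain \eqref{chain}, the cocone in question is $(Tk\,\zeta)*\hat\beta$. In the notation of Lemma~\ref{pushout}, Step 1 gives $T\psi\cdot\hat\beta=Th\,\xi_n\cdot T\phi\,\bT n$. So, up to the isomorphism $T\psi$, the transpose of $(Tk\,\zeta)*\hat\beta$ is the composite
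\[
x\,\bT n\ \Longrightarrow\ (Ta)^*\,Tb\,(Ti_n)^*\,Tj_n\ \Longrightarrow\ (Ta)^*\,(Tk)^*\,Th\,Tj_n .
\]
The first arrow comes from the transpose of $\zeta$, and so is invertible. The second comes from the mate of $T\phi$, and is invertible by H2 and Lemmas~\ref{collage}(a) and~\ref{pushout}.

\step{Step 3: the structure of $\bT$.}
For $\theta:m'\Ra m$ there is a unique $\bT\theta:\bT m'\Ra\bT m$, and for composable $m,n$ there is a unique $\delta_{m,n}:\bT(mn)\Ra\bT m\,\bT n$, such that
\begin{equation}\label{key}
\widehat{\alpha[\theta]}=\hat\alpha[\bT\theta],
\qquad\qquad
\widehat{\alpha*\beta}=(\hat\alpha*\hat\beta)[\delta_{m,n}]
\end{equation}
for all tight cocones $\alpha$ on $m$ and all tight chains $(\alpha,\beta)$ on $m,n$. Indeed, in the universal cases the equations have unique solutions by Step 2 and \eqref{exact}. By Step 1 the equations are preserved by tight whiskering and by isomorphisms of chains, so they then hold in all cases.

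For tight $f$, the cocone $\widehat{e(1,f)}$ is a 2-morphism $\iota_f:\bT f\Ra Tf$. Whiskering gives, for tight $a$,
\begin{equation}\label{unit}
\widehat{e(a,f)}=e(Ta,Tf)[\iota_f].
\end{equation}
Each $\iota_f$ is invertible. To see this, take $m=f$ in Lemma~\ref{collage}(b). Then $r$ is tight by E2, so $Ti_f\dashv Tr$ with unit $T\eta$. By Step 1 we have $T\tau\cdot\iota_f=Tr\,\xi_f\cdot T\eta\,\bT f$, and the right side is the transpose of the exact cocone $\xi_f$.

\step{Step 4: the axioms.}
We claim that $\bT$ is an oplax functor with constraints $\delta$ and $\iota_1$. Each axiom equates two 2-morphisms into some $\bT m_1\cdots\bT m_s$ with $1\le s\le3$. By Step 2 and \eqref{exact}, it suffices that they have the same effect on $\hat\alpha_1*\dots*\hat\alpha_s$ for every tight chain. Let $\alpha:am\Ra b$, $\beta$, $\kappa$ denote consecutive tight cocones on $m,n,p$. From \eqref{rules}, \eqref{key} and \eqref{unit} we read off
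\begin{gather*}
\hat\alpha[\bT 1_m]=\hat\alpha,\qquad
\hat\alpha[\bT\theta\cdot\bT\theta']=\widehat{\alpha[\theta\cdot\theta']}=\hat\alpha[\bT(\theta\cdot\theta')],\\
(\hat\alpha*\hat\beta)[\delta\cdot\bT(\theta\nu)]
=\widehat{\alpha[\theta]*\beta[\nu]}
=(\hat\alpha*\hat\beta)[(\bT\theta\,\bT\nu)\cdot\delta],\\
(\hat\alpha*\hat\beta*\hat\kappa)[(\delta\,\bT p)\cdot\delta]
=\widehat{\alpha*\beta*\kappa}
=(\hat\alpha*\hat\beta*\hat\kappa)[(\bT m\,\delta)\cdot\delta],\\
\hat\alpha[(\iota_1\,\bT m)\cdot\delta]=\widehat{e(a,1)*\alpha}=\hat\alpha
=\widehat{\alpha*e(b,1)}=\hat\alpha[(\bT m\,\iota_1)\cdot\delta].
\end{gather*}
These four lines give functoriality on homs, naturality of $\delta$, associativity, and the unit laws.

For tight $f,g$, equations \eqref{key} and \eqref{unit} turn $e(1,f)*e(f,g)=e(1,fg)$ into $(\iota_f\,\iota_g)\cdot\delta_{f,g}=\iota_{fg}$. For $\theta:f'\Ra f$ in $\CK$, Step 1 turns the morphism $(1,\theta):e(1,f')\to e(1,f)[\theta]$ into the equation $T\theta\cdot\iota_{f'}=\iota_f\cdot\bT\theta$. So the invertible $\iota_f$ identify $\bT\CQ$ with $T$, constraints included. This proves (a).

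\step{Step 5: invertibility.}
Assume H3, and take $(\alpha,\beta)$ and $\ell$ as in Lemma~\ref{ell}. Then $T\ell$ is a fully faithful map, so $\widehat{\alpha*\beta}\cong T\ell\,\xi_{mn}$ is exact. So is $\hat\alpha*\hat\beta$, by Step 2. Hence $\delta_{m,n}$ is invertible by \eqref{key}. This proves (b).

\step{Step 6: uniqueness.}
Let the pseudofunctor $F$ extend $T$. Transporting its structure along the given equivalence, first on objects and then on tight morphisms, we may suppose $F\CQ=T$. Write $\delta^F_{m,n}:F(mn)\cong Fm\,Fn$ for its constraints. For a tight cocone $\alpha:am\Ra b$, put
\[
\tilde\alpha=F\alpha\cdot(\delta^F_{a,m})^{-1}:Ta\,Fm\Ra Tb .
\]
By naturality and associativity of $\delta^F$, this action respects morphisms of cocones and tight whiskering, and satisfies \eqref{key} with $F,\delta^F$ in place of $\bT,\delta$.

The cocone $\tilde\gamma_m$ is exact because $\gamma_m$ is. So there is a unique, invertible, $\omega_m:Fm\Ra\bT m$ such that $\tilde\alpha=\hat\alpha[\omega_m]$ for $\alpha=\gamma_m$, and hence for all tight $\alpha$. Now
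\begin{gather*}
\hat\alpha[\omega_m\cdot F\theta]=\widetilde{\alpha[\theta]}=\hat\alpha[\bT\theta\cdot\omega_{m'}],\\
(\hat\alpha*\hat\beta)[(\omega_m\,\omega_n)\cdot\delta^F]=\widetilde{\alpha*\beta}
=(\hat\alpha*\hat\beta)[\delta\cdot\omega_{mn}],
\end{gather*}
while the case $\alpha=e(1,f)$ gives $\iota_f\cdot\omega_f=1$. As in Step 4, we conclude that $\omega$ is natural and respects the constraints. It is therefore an equivalence $F\simeq\bT$, with identity components on objects, which restricts on $\CK$ to the inverse of $\iota$. This completes (c).
\end{proof}

As in \cite[Section 5]{Homod}, say that a square \eqref{square}, with $\phi$ not necessarily invertible, is \emph{$T$-exact} when $Ti$ and $Tk$ are maps and the mate of $T\phi$ is invertible. The application made there to exact squares, which generalizes the extension theorem of \cite{BKPV}, survives the correction.

\begin{corollary}
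A pseudofunctor $T:\CK\to\CX$ extends to a pseudofunctor along a module equipment $\CQ$ if and only if every $\CQ$-exact square is $T$-exact.
\end{corollary}
\begin{proof}
The condition is necessary because pseudofunctors preserve mates. Conversely, the squares with $j=1$, $h=1$ and $k=i$ give H1; Proposition~\ref{Qhomod} gives H2; and the squares with $i=j=1$ and $h=k=f$, whose mate is the unit for $f$, give H3. Now apply Theorem~\ref{main}.
\end{proof}

\end{document}
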